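\documentclass[twocolumn,aps,prl,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\newcommand{\cov}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{Anisotropy that survives coarse-graining in scalar turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A passive tracer injected by an anisotropic source into an isotropic turbulent flow is studied far above the injection scale. The known anisotropic tail of the two-point function dominates only for a source of zero charge, and it disappears under coarse-graining. We prove, for the Kraichnan model, that the squared concentration is instead anisotropic at leading order. Its correlation decays as slowly as that of the velocity gradient. Its scaling limit is a Gaussian field whose angular shape is the same for every uniaxial source with a quadrupole component, however small. No condition on the charge is needed except in very rough two-dimensional flows, for which we locate the threshold.
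\end{abstract}
\maketitle

Systems kept out of equilibrium can remember over long distances a direction that was singled out only at the microscopic level. In models with a conserved density, anisotropic dynamics generically produces correlations that fall off as $r^{-d}$ in $d$ dimensions \cite{generic}. Freely decaying turbulence retains the anisotropy initially stored in its longest waves \cite{YK18}. In forced turbulence with a direct cascade, on the other hand, the scales above the forcing carry no flux, and the natural term of comparison is an isotropic thermal equilibrium (see \cite{ABFP26} for a review). Celani and Seminara \cite{CS06} found that a passive scalar departs from this picture through an anisotropic tail of its two-point function. That tail is too weak to affect averages over large regions. In this Letter we prove that the intensity of the scalar carries a much stronger anisotropy, which remains of order one in the scaling limit.

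The concentration $\theta({\bm x},t)$ obeys
\begin{equation}
\partial_t\theta+{\bm v}\cdot{\bm\nabla}\theta=\kappa\Delta\theta+f ,
\end{equation}
and we study its stationary state for $\kappa\to0$ and $d\ge2$. The velocity is the incompressible, isotropic Kraichnan field \cite{FGV} with roughness exponent $0<\xi<2$, and we set $\gamma=2-\xi$. The forcing is centered, Gaussian and independent of ${\bm v}$, with covariance $F({\bm r})\delta(t)$. The function $F$ is smooth, and beyond a scale $l_f$ it decays with its derivatives faster than any power. Its charge is $Q_0=\int F\,d{\bm r}$.

The behavior of $C({\bm r})=\langle\theta({\bm r})\theta({\bm 0})\rangle$ at $r\gg l_f$ is known \cite{CS06}. If $Q_0\ne0$, the leading term is isotropic and proportional to $r^{\gamma-d}$. If $Q_0=0$, it is generically a zero mode $r^{\zeta_2^-}$ of the angular sector $j=2$. Since $\zeta_2^-<-d$ \cite{exponent}, this mode is integrable, and the rescaled covariance of the coarse-grained concentration tends to that of an isotropic white noise. At higher orders, Falkovich and Fouxon \cite{FF05} expanded the four-point function of two distant pairs of points, for isotropic forcing of zero charge. The first term of their formal series couples the pairs through the velocity gradient. It vanishes when the points of a pair coincide, which leaves a covariance $\cov{\theta^2({\bm r})\,\theta^2({\bm 0})}\propto r^{-2\gamma}$, also seen in simulations \cite{CS05}. The rigorous bounds of Hakulinen \cite{H03} concern full correlation functions and do not determine the decay of such covariances.

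Here we take up the coupling identified in Ref.~\cite{FF05}, for an arbitrary forcing, and control it without perturbation theory. We prove that:
({\it i\/}) The covariance of any even observable $g(\theta)$ is a homogeneous function of degree $-\gamma$, up to $o(r^{-\gamma})$. For $\theta^2$ this function is explicit, and it is nonzero if and only if the forcing has a $j=2$ component. At $d=2$, $\xi=4/3$, anisotropy thus decays as $r^{-2/3}$, against $r^{-3.79}$ for the zero mode.
({\it ii\/}) The coarse-grained observable becomes a linear functional of the coarse-grained velocity gradient. For uniaxial forcing the limit is a Gaussian field with spectral density $\propto k^{\gamma-d}\sin^22\psi$, where $\psi$ is the angle between ${\bm k}$ and the axis. The strength of the anisotropy sets only the amplitude.
({\it iii\/}) These results hold for all $d$ and $\xi$ when $Q_0=0$. They hold for any charge when $d\ge3$, or when $d=2$ and $\xi>2/3$.
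({\it iv\/}) The threshold is sharp. For $d=2$, $\xi<2/3$ and $Q_0\ne0$, the variance of large-scale averages of $\theta^2$ forgets the anisotropy.

We begin with the precise statements. The velocity is Gaussian and white in time, and its increments have covariance $S({\bm r})\delta(t)$, with
\begin{align}
S_{\alpha\beta}({\bm r})&=2Dr^\xi[(d+\xi-1)\delta_{\alpha\beta}-\xi\hat r_\alpha\hat r_\beta]\nonumber\\
&=2D'\!\int\frac{1-\cos{\bm k}\cdot{\bm r}}{k^{d+\xi}}\,\Pi_{\alpha\beta}\,\frac{d{\bm k}}{(2\pi)^d}.
\label{S}
\end{align}
Here $\Pi=1-\hat{\bm k}\hat{\bm k}$ and $D'>0$ is proportional to $D$. The spatial covariance of the gradients $\partial_\beta v_\alpha$ and $\partial_\nu v_\mu$ is
\begin{equation}
K_{\alpha\beta\mu\nu}({\bm r})=\tfrac12\partial_\beta\partial_\nu S_{\alpha\mu}({\bm r}).
\end{equation}
It is homogeneous of degree $-\gamma$, hence locally integrable. We write $K[J,J']=K_{\alpha\beta\mu\nu}J_{\alpha\beta}J'_{\mu\nu}$. By incompressibility this depends only on the traceless parts of $J$ and $J'$.

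Equal-time statistics is insensitive to uniform sweeping. We therefore work in the quasi-Lagrangian frame, where the velocity vanishes at the origin, and we count time backwards from the instant of observation. The time integral ${\bm W}({\bm x},t)$ of the reversed velocity is then a Brownian field with covariance $\frac12[S({\bm x})+S({\bm y})-S({\bm x}-{\bm y})]\min(t,t')$.

Assume that
\begin{equation}
Q_0=0\qquad\text{or}\qquad 2d>3\gamma ,
\label{hyp}
\end{equation}
which is the range described in ({\it iii\/}). Let $g$ be even and twice continuously differentiable, with $g''$ of at most polynomial growth. All the powers $\theta^{2m}$ are allowed. We shall construct a traceless matrix $H_g(t)$, linear in $g$ and square integrable on $t>0$, such that
\begin{gather}
\cov{g(\theta({\bm r}))\,g(\theta({\bm 0}))}=A_g({\bm r})+o(r^{-\gamma}),\nonumber\\
A_g({\bm r})=\int_0^\infty K({\bm r})[H_g(t),H_g(t)]\,dt ,
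\label{main1}
\end{gather}
as $r\to\infty$, uniformly in the direction. Next, take a smooth filter $\varphi$ of compact support, put $\varphi_R({\bm x})=R^{-d}\varphi({\bm x}/R)$, and define
\begin{align*}
U_R&=\int\varphi_R({\bm x})\,[g(\theta({\bm x}))-\langle g(\theta)\rangle]\,d{\bm x},\\
\sigma^R_{\alpha\beta}(t)&=-\int\partial_\beta\varphi_R({\bm x})\,W_\alpha({\bm x},t)\,d{\bm x}.
\end{align*}
Thus $\sigma^R$ is the filtered gradient of ${\bm W}$. We shall prove that
\begin{gather}
\lim_{R\to\infty}R^{\gamma}\langle(U_R-L_R)^2\rangle=0,\nonumber\\
L_R=\int_0^\infty H_{g,\alpha\beta}(t)\,d\sigma^R_{\alpha\beta}(t).
\label{main2}
\end{gather}
For every $R$, the variable $R^{\gamma/2}L_R$ is Gaussian with variance $\Sigma^2=\iint\varphi({\bm x})\varphi({\bm y})A_g({\bm x}-{\bm y})\,d{\bm x}\,d{\bm y}$. Since $\varphi$ is arbitrary, the scaling limit of $g(\theta)$ is the Gaussian field with covariance $A_g$.

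The proof is Lagrangian, and it uses the following known properties of the model at $\kappa=0$ \cite{FGV,LJR,H03}. Given ${\bm W}$, particles follow independent random solutions of $d{\bm X}={\bm W}({\bm X},dt)$, even when they start from the same point. After averaging over ${\bm W}$, the separations of $n$ particles form a Feller diffusion in $\mathbb R^{(n-1)d}$, covariant under rotations and reflections. Its generator is smooth and nondegenerate wherever no two particles coincide. Its transition density is bounded by $c_nt^{-(n-1)d/\gamma}$ \cite{H03}.

For $n=2$ the generator is ${\cal M}=\frac12S_{\alpha\beta}\partial_\alpha\partial_\beta$. It follows that $r^\gamma$ is a multiple of a squared Bessel process of dimension $2d/\gamma>2$. Coinciding particles therefore separate at once and never meet again, and their separation has the density
\begin{equation}
P_t({\bm r})\propto s^{d/\gamma}e^{-sr^\gamma},\qquad s=[\gamma^2(d-1)Dt]^{-1}.
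\label{P}
\end{equation}
Given ${\bm W}$, the scalar is a centered Gaussian field with covariance
\begin{gather*}
\Theta({\bm x},{\bm y})=\int_0^\infty q_t({\bm x},{\bm y})\,dt,\\
q_t({\bm x},{\bm y})=\langle F({\bm X}_t-{\bm Y}_t)\,|\,{\bm W}\rangle ,
\end{gather*}
where the two particles start from ${\bm x}$ and ${\bm y}$. The kernel $q_t$ is positive semidefinite because $\hat F\ge0$. We denote the local variance by $V({\bm x})=\Theta({\bm x},{\bm x})$. Its role as the carrier of long-range correlations was pointed out in Ref.~\cite{CS05}.

Below, $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$. The sign $\lesssim$ hides constants that may depend on the model, on $g$ and $\varphi$, and on the exponents $p,m,\epsilon$, but not on times, distances or the number $n$ of particles. A {\em cluster} is a set of particles ${\bm X}_1,\dots,{\bm X}_n$ released from one point. Let $\rho$ be the largest value of $|{\bm X}_i-{\bm X}_1|$ up to time $\tau$. For two particles with separation ${\bm Z}_t$ and ${\bm Z}_0={\bm r}$, let $\eta=\sup_{t\le\tau}|{\bm Z}_t-{\bm r}|/r$. For every $m\ge1$ and $0<\eta_0\le1/2$,
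\begin{equation}
\langle\rho^{\gamma m}\rangle\lesssim n\tau^m,\qquad
{\rm Prob}(\eta>\eta_0)\lesssim\Big(\frac{\tau}{\eta_0^2r^\gamma}\Big)^m .
\label{disp}
\end{equation}
The first bound follows from the scaling of the Bessel process, summed over the particles. The second is the Burkholder-Davis-Gundy (BDG) inequality \cite{RY} for the martingale ${\bm Z}$, stopped when $|{\bm Z}-{\bm r}|=\eta_0r$. Its quadratic variation is $\lesssim r^\xi\tau$.

The first step is to show that the remote past contributes little to $V$. This is the only place where (\ref{hyp}) enters. Write $q_t=q_t({\bm x},{\bm x})$, so that $0\le q_t\le F({\bm 0})$. For integer $m$, the moment $\langle q_t^m\rangle$ is the mean of $\prod_{i=1}^mF({\bm r}_i(t))$ over a cluster of $m$ pairs with separations ${\bm r}_i$. By (\ref{disp}), the probability that $\rho>t^{1/\gamma+\epsilon}$ at time $t$ decays faster than any power of $t$. On the complementary event we use the bound on the transition density. The integrals over the ${\bm r}_i$ give $(\int|F|)^m$, and the other $m-1$ separations range over balls of radius $\lesssim t^{1/\gamma+\epsilon}$. Hence, for $t\ge1$,
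\[
\langle q_t^m\rangle\lesssim t^{-(2m-1)d/\gamma}\,t^{(m-1)d(1/\gamma+\epsilon)}.
\]
After renaming $\epsilon$, this reads $\|q_t\|_m\lesssim t^{-d/\gamma+\epsilon}$. Since $d>\gamma$, all moments of $V$ are finite.

If $Q_0=0$, Eq.~(\ref{P}) also gives
\[
\|q_t\|_1=\int[P_t({\bm r})-P_t({\bm 0})]F({\bm r})\,d{\bm r}\lesssim t^{-d/\gamma-1}.
\]
Interpolation yields $\|q_t\|_p\lesssim t^{-d/\gamma-\lambda+\epsilon}$, where $1/p=\lambda+(1-\lambda)/m$. Here $\lambda\to1/2$ as $p\downarrow2$ and $m\to\infty$, while $d/\gamma>1$. In the other case allowed by (\ref{hyp}), $d/\gamma$ already exceeds $3/2$. In both cases there are $p>2$ and $0<\delta<1/2$ such that
\begin{equation}
\|q_t\|_p\lesssim(1+t)^{-3/2-\delta}.
\label{tail}
\end{equation}

This estimate disposes of the randomness of the forcing. Let $|{\bm x}-{\bm y}|=r$ and $t_*=r^{\gamma(1-\epsilon)}$. For $t\le t_*$, the norm $\|q_t({\bm x},{\bm y})\|_p\le\|F({\bm Z}_t)\|_p$ is smaller than any power of $1/r$, by (\ref{disp}). For $t>t_*$ we use $q_t({\bm x},{\bm y})^2\le q_t({\bm x},{\bm x})q_t({\bm y},{\bm y})$ and (\ref{tail}). For small $\epsilon$ we obtain
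\begin{equation}
\|\Theta({\bm x},{\bm y})\|_p\lesssim t_*^{-1/2-\delta}=o(r^{-\gamma/2}).
\label{off}
\end{equation}
The Hermite expansion of an even function has no linear term. Given ${\bm W}$, the covariance of $g(\theta({\bm x}))$ and $g(\theta({\bm y}))$ is therefore at most $\Theta^2/[V({\bm x})V({\bm y})]$ times the product of their standard deviations, in absolute value. Since $g'(0)=0$, each standard deviation is bounded by $V$ times a polynomial in $V$. By (\ref{off}) and H\"older's inequality, the conditional covariance has mean $o(r^{-\gamma})$. Thus
\begin{multline}
\cov{g(\theta({\bm x}))\,g(\theta({\bm y}))}\\
=\cov{G(V({\bm x}))\,G(V({\bm y}))}+o(r^{-\gamma}),
\label{reduce}
\end{multline}
where $G(V)$ is the mean of $g$ under a centered Gaussian law of variance $|V|$. For $V>0$ the derivative $G'$ is half the mean of $g''$, so $G$ is locally Lipschitz with a polynomially growing constant.

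The second step is to describe how a cluster responds to the flow. Let $\Phi$ be a bounded functional of the separations within a cluster up to time $T$. It can be written as
\begin{equation}
\Phi=\langle\Phi\rangle+\int_0^T\sum_i{\bm h}_i(t)\cdot{\bm W}({\bm X}_i,dt),
\label{rep}
\end{equation}
where $\sum_i{\bm h}_i={\bm 0}$ and the ${\bm h}_i(t)$ are uniquely determined functionals of the separations up to time $t$. Indeed, after any time $t_0>0$ the separations solve a stochastic equation with a smooth invertible diffusion matrix, so It\^o's representation theorem applies. The conditional mean of $\Phi$ at time $t_0$ tends to $\langle\Phi\rangle$ as $t_0\to0$, by Blumenthal's zero-one law \cite{RY}. We set ${\bm h}_i={\bm 0}$ for $t>T$.

By (\ref{S}), the quadratic variation of (\ref{rep}) grows at the rate
\begin{equation}
\Gamma=D'\!\int\Big|\Pi\sum_i{\bm h}_ie^{{\rm i}{\bm k}\cdot{\bm X}_i}\Big|^2\frac{d{\bm k}}{(2\pi)^dk^{d+\xi}}.
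\label{Gamma}
\end{equation}
For $B=(\int_0^T\Gamma\,dt)^{1/2}$, the BDG and Doob inequalities give $\|B\|_p\lesssim\|\Phi\|_p$. Let $J(t)$ be the traceless part of the matrix $\sum_ih_{i\alpha}(X_i-X_1)_\beta$, and define
\begin{equation}
H[\Phi](t)=\langle J(t)\rangle .
\end{equation}
This is the mean response of $\Phi$ to a uniform velocity gradient applied at time $t$. It is linear in $\Phi$ and does not change if idle particles are added to the cluster.

The key estimate does not depend on the number of particles. If all of them lie within a distance $\rho$ of ${\bm X}_1$, and ${\bm u}$ is a smooth solenoidal field on the concentric ball of radius $2\rho$, then
\begin{equation}
\Big|\sum_i{\bm h}_i\cdot{\bm u}({\bm X}_i)\Big|\lesssim(\Gamma\rho^\gamma)^{1/2}\max_{0\le l\le d}\rho^l\sup|\nabla^{l+1}{\bm u}| .
\label{key}
\end{equation}
By scaling, and because $\sum_i{\bm h}_i={\bm 0}$, it suffices to take $\rho=1$, ${\bm X}_1={\bm 0}$ and ${\bm u}({\bm 0})={\bm 0}$. The antisymmetric potential
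\[
\Omega_{\alpha\beta}({\bm x})=\int_0^1\lambda^{d-2}[u_\alpha(\lambda{\bm x})x_\beta-u_\beta(\lambda{\bm x})x_\alpha]\,d\lambda
\]
satisfies $\partial_\beta\Omega_{\alpha\beta}=u_\alpha$. Fix a smooth cutoff $\chi$, equal to one on $|{\bm x}|\le1$ and supported in $|{\bm x}|<2$. The field $w_\alpha=\partial_\beta(\chi\Omega_{\alpha\beta})$ is solenoidal and agrees with ${\bm u}$ at the particles. Since $\hat{\bm w}=\Pi\hat{\bm w}$, the Cauchy-Schwarz inequality and (\ref{Gamma}) bound the left side of (\ref{key}) by a constant times $(\Gamma\int k^{d+\xi}|\hat{\bm w}|^2d{\bm k})^{1/2}$. As $d+\xi<2d$, the integral is controlled by the derivatives of ${\bm w}$ up to order $d$. This proves (\ref{key}).

Taking ${\bm u}$ linear gives $|J|^2\lesssim\Gamma\rho^\gamma$. With (\ref{disp}) and H\"older's inequality it follows that
\begin{equation}
\int|H[\Phi]|^2dt\le\int\langle|J|^2\rangle\,dt\lesssim n^{1/m}\,T\,\|\Phi\|_p^2
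\label{Hbound}
\end{equation}
whenever $1/m+2/p\le1$.

The third step concerns two clusters, of at most $n$ particles each, released at separation ${\bm r}$. Primes refer to the second cluster. Put ${\bm Z}={\bm X}_1-{\bm X}'_1$ and $\tau=\min(T,T')$, and let $\rho$ be the larger of the two radii up to time $\tau$. Equation (\ref{rep}) gives the exact identity
\begin{gather*}
\cov{\Phi\,\Phi'}=\Big\langle\int_0^\tau\Gamma_\times\,dt\Big\rangle,\\
\Gamma_\times=-\tfrac12\sum_{i,i'}{\bm h}_i\cdot S({\bm X}_i-{\bm X}'_{i'})\,{\bm h}'_{i'} .
\end{gather*}
One always has $|\Gamma_\times|\le(\Gamma\Gamma')^{1/2}$. When $Z\ge8\rho$, consider the kernel
\[
-\tfrac12S_{\alpha\mu}({\bm x}-{\bm y})-K_{\alpha\beta\mu\nu}({\bm Z})(x-X_1)_\beta(y-X_1')_\nu .
\]
It is solenoidal in both variables. On the two balls of radius $2\rho$, its derivatives $\nabla_x^{l+1}\nabla_y^{l'+1}$ are $\lesssim\rho Z^{-\gamma-1}$ for $l=l'=0$, and $\lesssim Z^{-\gamma-l-l'}$ otherwise. Applying (\ref{key}) once in each variable, we get
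\begin{equation}
|\Gamma_\times-K({\bm Z})[J,J']|\lesssim(\rho/Z)^{\gamma+1}(\Gamma\Gamma')^{1/2}.
\label{multipole}
\end{equation}

Let $E$ be the event $\{\rho\le r/16,\ \eta\le1/2\}$. On $E$, the bound (\ref{multipole}) holds up to time $\tau$, and $|\Gamma_\times|\lesssim(\rho/r)^\gamma(\Gamma\Gamma')^{1/2}$. By (\ref{disp}), the complement $E^c$ has probability $\lesssim n(\tau/r^\gamma)^m$. Therefore
\begin{align}
|\cov{\Phi\,\Phi'}|&\lesssim\langle[(\rho/r)^\gamma+1_{E^c}]BB'\rangle\nonumber\\
&\lesssim n^{1/m}\,\tau\,r^{-\gamma}\|\Phi\|_p\|\Phi'\|_p
\label{cluster}
\end{align}
for all $r>0$.

To find the leading coefficient, fix $\Phi$ and $\Phi'$ and let $r\to\infty$. The same estimates give
\begin{multline*}
r^\gamma\int_0^\tau|\Gamma_\times-K({\bm r})[J,J']|\,dt\\
\lesssim BB'\,[\rho^\gamma(\rho/r+\eta)1_E+(r^\gamma+\rho^\gamma)1_{E^c}].
\end{multline*}
The mean of the right side tends to zero by (\ref{disp}) and H\"older's inequality. For almost every $t$, the matrices $J(t)$ and $J'(t)$ are square integrable functionals of their own clusters, with laws independent of ${\bm r}$. Approximating them in mean square by bounded functionals and using (\ref{cluster}) shows that their covariance tends to zero. By (\ref{Hbound}), dominated convergence applies to the time integral. We conclude that
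\begin{equation}
\cov{\Phi\,\Phi'}=\int K({\bm r})\big[H[\Phi],H[\Phi']\big]dt+o(r^{-\gamma}),
\label{asym}
\end{equation}
uniformly in the direction of ${\bm r}$.

The last step builds $G(V)$ out of finite clusters. For $a=0,1,\dots$ let $T_a=2^a$. Release an infinite sequence of pairs from ${\bm x}$, and let $V_a$ be the arithmetic mean of $\int_0^{T_a}F({\bm r}_i(t))\,dt$ over the first $T_a^4$ of them. Given ${\bm W}$, the terms are independent, bounded by $F({\bm 0})T_a$, and of mean $\int_0^{T_a}q_t\,dt$. The sampling error is thus $\lesssim T_a^{-1}$ in every norm $\|\cdot\|_m$. It follows that each moment of $V_a$ is bounded uniformly in $a$, and (\ref{tail}) gives $\|V_a-V\|_p\lesssim T_a^{-1/2-\delta}$.

Set $\Phi_0=G(V_0)$ and $\Phi_a=G(V_a)-G(V_{a-1})$. After decreasing $p$ slightly, keeping $p>2$, H\"older's inequality gives
\begin{equation}
G(V)=\sum_{a\ge0}\Phi_a,\qquad\|\Phi_a\|_p\lesssim T_a^{-1/2-\delta}.
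\end{equation}
Choose $m$ so large that $1/m+2/p\le1$ and $4/m\le\delta/2$. By (\ref{Hbound}), the series
\begin{equation}
H_g=\sum_{a\ge0}H[\Phi_a]=\lim_{a\to\infty}H[G(V_a)]
\label{Hg}
\end{equation}
converges in $L^2(dt)$. By (\ref{cluster}), with $\tau\le(T_aT_b)^{1/2}$ and $n\le2(T_aT_b)^4$,
\begin{equation}
|\cov{\Phi_a\,\Phi'_b}|\lesssim r^{-\gamma}(T_aT_b)^{-\delta/2}.
\label{sum}
\end{equation}
This is summable in $a$ and $b$, so (\ref{asym}) may be summed term by term. Together with (\ref{reduce}), this proves (\ref{main1}).

To prove (\ref{main2}), note that $R^\gamma\langle L_R^2\rangle=\Sigma^2$. Moreover $R^\gamma\langle U_R^2\rangle\to\Sigma^2$, by (\ref{main1}) and $\gamma<d$. It remains to show that
\begin{equation}
R^\gamma\langle U_RL_R\rangle=R^\gamma\sum_a\int\varphi_R({\bm x})\langle\Phi_a({\bm x})L_R\rangle\,d{\bm x}
\label{cross}
\end{equation}
has the same limit. Different clusters are independent given ${\bm W}$, so (\ref{sum}) also bounds the covariances of the fields $\langle\Phi_a({\bm x})|{\bm W}\rangle$. By the Cauchy-Schwarz inequality, the $a$-th term of (\ref{cross}) is then $\lesssim T_a^{-\delta/2}$ uniformly in $R$. We may therefore take the limit at fixed $a$.

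By (\ref{rep}), $\langle\Phi_aL_R\rangle=\langle\int\sum_i{\bm h}_i\cdot{\bm u}_t({\bm X}_i)\,dt\rangle$, where ${\bm u}_t$ is a solenoidal field with
\[
R^\gamma\partial_\beta u_{t,\alpha}({\bm y})=(\varphi*K_{\alpha\beta\mu\nu})({\bm y}/R)\,H_{g,\mu\nu}(t).
\]
The convolution $\varphi*K$ is bounded together with all its derivatives. By (\ref{key}), replacing ${\bm u}_t$ by its linear Taylor polynomial at ${\bm X}_1$ changes $R^\gamma\langle\Phi_aL_R\rangle$ by $O(1/R)$. The BDG inequality shows, as in (\ref{disp}), that $\sup_{t\le T_a}|{\bm X}_1-{\bm x}|/R\to0$ in probability, uniformly on the support of $\varphi_R$. Hence
\[
R^\gamma\langle\Phi_aL_R\rangle=\!\int(\varphi*K)({\bm x}/R)\big[H[\Phi_a],H_g\big]dt+o(1).
\]
Integrating against $\varphi_R$ and summing over $a$ gives $\Sigma^2$, which completes the proof. The reduction to a linear term is analogous to the one known for functions of strongly correlated Gaussian fields \cite{DM79}.

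We now compute the response for $g=\theta^2$, where $G(V)=V$ and the $V_a$ themselves can be used in (\ref{Hg}). For $\Phi=\int_0^TF({\bm r}_t)\,dt$, with ${\bm r}={\bm X}_1-{\bm X}_2$, It\^o's formula gives ${\bm h}_1=-{\bm h}_2={\bm\nabla}C^{T-t}({\bm r}_t)$, where $C^T=\int_0^Te^{t{\cal M}}F\,dt$. So $H[\Phi]$ is the traceless part of $\int P_t\,r_\beta\partial_\alpha C^{T-t}\,d{\bm r}$. The bound on the transition density implies that $C^T\to C$ uniformly. Integrating by parts and using (\ref{P}), we find
\begin{equation}
H_{\theta^2}(t)=\gamma s\int r^\gamma P_t({\bm r})\,C({\bm r})\Big(\hat{\bm r}\hat{\bm r}-\frac1d\Big)d{\bm r}.
\label{H2}
\end{equation}
Up to positive factors, this is the Laplace transform, in the variable $r^\gamma$, of $r^d$ times the $j=2$ component of $C$. It vanishes for all $t$ exactly when that component vanishes. The maps $F\mapsto C$ and $C\mapsto F=-{\cal M}C$ preserve angular sectors, so this happens exactly when $F$ has no $j=2$ component.

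The Fourier transform of the limiting covariance is
\begin{equation}
\hat A_g({\bm k})=D'k^{\gamma-d}\int_0^\infty|\Pi H_g(t)\hat{\bm k}|^2dt .
\label{spec}
\end{equation}
A traceless matrix for which every vector is an eigenvector is zero, so $A_g$ vanishes identically only if $H_g$ does. Consequently, {\em the covariance of $\theta^2$ has a term of order $r^{-\gamma}$ if and only if the forcing has a quadrupole component}. For such a forcing, linearity shows that the observables $g$ without this term form a proper subspace. If the forcing has a mirror plane, its normal is an eigenvector of $H_g(t)$ for all $t$. The spectral density (\ref{spec}) then vanishes along that normal, and a nonzero limit cannot be isotropic.

As an illustration, take a uniaxial forcing, that is, one invariant under all orthogonal maps that fix a unit vector ${\bm e}$ \cite{example}. By symmetry $H_g(t)=b_g(t)({\bm e}{\bm e}-1/d)$. With $I_g=\int b_g^2\,dt$ and $c=\hat{\bm r}\cdot{\bm e}$, Eqs.~(\ref{spec}) and (\ref{main1}) become
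\begin{align}
\hat A_g({\bm k})&=\tfrac14D'I_g\,k^{\gamma-d}\sin^22\psi,\label{unik}\\
A_g({\bm r})&=D\xi I_g\,r^{-\gamma}\big[d-1-\gamma+\gamma(4+\gamma-d)c^2\nonumber\\
&\hspace{6em}-\gamma(\gamma+2)c^4\big].
\label{unir}
\end{align}
Both the forcing and the observable enter only through the constant $I_g$. For $d=2$ and $\xi=4/3$ the covariance is proportional to $r^{-2/3}(3+4\sin^22\vartheta)$, where $c=\cos\vartheta$. At a given large distance, the covariance of $\theta^2$ is thus $7/3$ times larger along the diagonals than along the axes, no matter how small the quadrupole is.

These results also measure the distance from equilibrium. If the field consisted of independent patches of size $l_f$, the fluctuations of $U_R$ would be of order $R^{-d/2}$ and the spectral density of $\theta^2$ would be flat. We find fluctuations of order $R^{-\gamma/2}$ and a limiting density that diverges at small $k$. This holds even for $Q_0=0$, when the spectrum of $\theta$ itself shows equipartition. The Lagrangian reason is visible in (\ref{H2}). A large-scale strain gives a separating pair a quadrupolar bias in orientation. An isotropic source is blind to this bias, which is why the term of order $r^{-\gamma}$ drops out of the covariance of $\theta^2$ in Ref.~\cite{FF05}. A quadrupolar source converts the bias into a change of the local variance, and the intensity of the scalar then records the past strain.

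Finally, we show that the threshold in (\ref{hyp}) is sharp. Let $d=2$, $Q_0\ne0$ and $\xi<2/3$. Take $g=\theta^2$ and a filter $\varphi\ge0$ of unit integral. Then $\langle U_R^2\rangle=N_R[F]^2$, where
\begin{multline*}
N_R[F]^2={\rm Var}\int\varphi_RV\,d{\bm x}\\
+2\iint\varphi_R({\bm x})\varphi_R({\bm y})\langle\Theta({\bm x},{\bm y})^2\rangle\,d{\bm x}\,d{\bm y}.
\end{multline*}
Since $\Theta$ is linear in $F$, the functional $N_R$ is a seminorm. Split $F$ into its angular average $F_0$ and a remainder $F'$. For $F_0$ we have $\langle\Theta^2\rangle\ge C^2$, with $C\propto r^{-\xi}$ at large $r$. Hence $N_R[F_0]\gtrsim R^{-\xi}$.

The Fourier transform of $F'$ is rapidly decreasing and $O(k^2)$ at the origin. Its modulus is therefore bounded by the spectrum $\hat F^*$ of some admissible forcing of zero charge. The corresponding kernels satisfy $q'_t({\bm x},{\bm y})^2\le q^*_t({\bm x},{\bm x})q^*_t({\bm y},{\bm y})$, by the Cauchy-Schwarz inequality in Fourier space. So (\ref{tail}) and (\ref{off}) hold for $F'$, and so does (\ref{sum}) with $G(V)=V$. They give $N_R[F']\lesssim R^{-\gamma/2}$. Now $\gamma/2>\xi$ precisely when $\xi<2/3$, and the triangle inequality yields
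\begin{equation}
N_R[F]/N_R[F_0]\to1 .
\end{equation}
The variance is asymptotically that of the isotropic problem, for any shape and orientation of the filter. Only the marginal case $d=2$, $\xi=2/3$, $Q_0\ne0$ is left undecided.

To summarize, a quadrupole in the forcing ties the intensity of a passive scalar to the large-scale strain. In the Kraichnan model this produces a Gaussian scaling limit which, for uniaxial sources, has the universal anisotropic form (\ref{unik}). The proof relies on the velocity being white in time, whereas the symmetry argument behind it does not. It is an open question whether the squared concentration shows the same pattern in Navier-Stokes flows, such as the two-dimensional inverse cascade studied in Refs.~\cite{CS05,CS06}.

\begin{thebibliography}{99}
\bibitem{generic}
P.~L. Garrido, J.~L. Lebowitz, C. Maes, and H. Spohn, Phys. Rev. A {\bf 42}, 1954 (1990); G. Grinstein, D.-H. Lee, and S. Sachdev, Phys. Rev. Lett. {\bf 64}, 1927 (1990).
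\bibitem{YK18}
K. Yoshimatsu and Y. Kaneda, Phys. Rev. Fluids {\bf 3}, 104601 (2018).
\bibitem{ABFP26}
A. Alexakis, M.~E. Brachet, S. Fauve, and F. P\'etr\'elis, arXiv:2609.28173.
\bibitem{CS06}
A. Celani and A. Seminara, Phys. Rev. Lett. {\bf 96}, 184501 (2006); arXiv:nlin/0605033.
\bibitem{FGV}
G. Falkovich, K. Gaw\c{e}dzki, and M. Vergassola, Rev. Mod. Phys. {\bf 73}, 913 (2001).
\bibitem{exponent}
From Ref.~\cite{CS06}, $2\zeta_2^-=\gamma-d-[(d-\gamma)^2+8d+8d\xi/(d-1)]^{1/2}$. The square root exceeds $d+\gamma$ because $8d>4d\gamma$. At $\xi=4/3$ one has $\zeta_2^-\simeq-3.79$ in $d=2$ and $\zeta_2^-\simeq-4.54$ in $d=3$.
\bibitem{FF05}
G. Falkovich and A. Fouxon, Phys. Rev. Lett. {\bf 94}, 214502 (2005); arXiv:nlin/0501006.
\bibitem{CS05}
A. Celani and A. Seminara, Phys. Rev. Lett. {\bf 94}, 214503 (2005); arXiv:nlin/0501007.
\bibitem{H03}
V. Hakulinen, Commun. Math. Phys. {\bf 235}, 1 (2003); arXiv:math-ph/0210001.
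\bibitem{LJR}
Y. Le Jan and O. Raimond, Ann. Probab. {\bf 30}, 826 (2002); {\bf 32}, 1247 (2004).
\bibitem{RY}
D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, Berlin, 1999).
\bibitem{DM79}
R.~L. Dobrushin and P. Major, Z. Wahrsch. Verw. Gebiete {\bf 50}, 27 (1979); M.~S. Taqqu, {\it ibid.} {\bf 50}, 53 (1979).
\bibitem{example}
One such family is $\hat F({\bm k})=[Q_0+k^2l_f^2+\varepsilon({\bm k}\cdot{\bm e})^2l_f^2]\,e^{-k^2l_f^2/2}$, with $Q_0\ge0$ and $\varepsilon\ge-1$. For $d=2$, $Q_0=0$ and $\varepsilon=-1$ it is proportional to the example of Ref.~\cite{CS06}. By Eq.~(\ref{H2}), $I_{\theta^2}$ equals $\varepsilon^2$ times a positive constant that does not depend on $Q_0$.
\end{thebibliography}
\end{document}
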